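\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\cut}{cut}

\title{Complexity of Minimum Bisection and Other Cut Problems\\ on Interval Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an exact quasi-polynomial time algorithm for \textsc{Minimum Bisection} on interval graphs. More generally, we classify all problems that ask for a cut with sides of prescribed sizes and pay a fixed reward for each edge inside the first side, inside the second side, or across the cut. On interval graphs, such a problem is NP-complete if the reward across the cut is strictly the largest, and is solvable in quasi-polynomial time in every other case.
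\end{abstract}

\section{Introduction}

A set $S$ of vertices of a graph $G=(V,E)$ divides the edges into three kinds: $e(S)$ edges lie inside $S$, $e(V\setminus S)$ lie outside it, and $\cut(S)$ go across. For fixed rationals $\alpha,\beta,\gamma$, the problem \textsc{$(\alpha,\beta,\gamma)$-Partition} takes a graph and an integer $k$, and asks for a set $S$ of exactly $k$ vertices that maximizes
\[
\Phi(S)=\alpha\,e(S)+\beta\cut(S)+\gamma\,e(V\setminus S).
\]
These are the fixed-cardinality, or local, graph partitioning problems \cite{BEPT,KKNS}. The triple $(0,1,0)$ gives \textsc{Max Cut} with prescribed sizes. The triple $(0,-1,0)$ with $k=\lfloor |V|/2\rfloor$ gives \textsc{Minimum Bisection}. This problem is NP-complete in general \cite{GJS} and on unit disk graphs \cite{DM}, and is polynomial time solvable on graphs of bounded treewidth \cite{JKLS}. The family also contains \textsc{Densest $k$-Subgraph} $(1,0,0)$, \textsc{Sparsest $k$-Subgraph} $(-1,0,0)$ and \textsc{Max $k$-Vertex Cover} $(1,1,0)$.

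Dynamic programming along the line solves many hard problems on interval graphs, but it has not coped with this family. The separators of an interval graph are cliques, and a large clique can be divided between the two sides in exponentially many ways. Adhikary, Bose, Mukherjee and Roy \cite{ABMR} showed that the obstacle is real for \textsc{Max Cut}, by proving it NP-complete on interval graphs. It remains so with four interval lengths \cite{FMOS} and with two \cite{BR}, and approximation schemes were found recently \cite{AA,DL}. For the other members of the family, work on interval graphs has concentrated on approximation and on subclasses. There are approximation schemes for \textsc{Densest $k$-Subgraph} \cite{Nonner} and \textsc{Max $k$-Vertex Cover} \cite{AMPR}, and \textsc{Sparsest Cut} is polynomial time solvable on unit interval graphs \cite{BBPP}. The exact complexity of the densest and sparsest subgraph problems is left open in \cite{CP,WBG,AMPR}. For \textsc{Minimum Bisection} on interval graphs we know of no earlier NP-hardness proof or quasi-polynomial algorithm.

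It is natural to expect the hardness of \textsc{Max Cut} to carry over to \textsc{Minimum Bisection}, as it does on general graphs and on unit disk graphs. We show that it does not, unless all of NP has quasi-polynomial time algorithms. \textsc{Minimum Bisection}, \textsc{Sparsest Cut} and \textsc{Edge Expansion} can be solved exactly on $n$-vertex interval graphs in time $n^{(\log n)^{O(1)}}$ (Theorem~\ref{thm:bis}). We also find the exact extent of the hardness discovered in \cite{ABMR}. On interval graphs, \textsc{$(\alpha,\beta,\gamma)$-Partition} is NP-complete if $\beta>\max(\alpha,\gamma)$, and is solvable in time $n^{(\log n)^{O(1)}}$ otherwise (Theorem~\ref{thm:main}).

The algorithm never lists the divisions of a separating clique. It guesses polylogarithmically many counts of an optimal solution, and then alternately optimizes the clique and, recursively, the two sides. The main work is to prove that, once the counts are right, errors in the clique and errors on the sides interact so weakly that the alternation reaches an exact optimum. Guessing counts in order to linearize a quadratic objective goes back to Arora, Karger and Karpinski \cite{AKK}. The approximation schemes of \cite{AA,DL} also recurse by halving and summarize long intervals by counts or vertex weights, at a loss of a small fraction of the edges. Our counts use residues modulo primes in the manner of the CR-precis sketch \cite{GM}, and our hardness proof builds on the gadget of \cite{ABMR}.

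\section{Preliminaries}

Graphs are simple and have $n\ge2$ vertices. We identify a vertex set with its 0/1 vector. We write $A$ for the adjacency matrix, $\ip{d}{d'}=d^{T}Ad'$, and $\deg(S)$ for the sum of the degrees in $S$. Counting edge ends gives
\begin{equation}\label{eq:phi}
\Phi(S)=\gamma|E|+(\alpha+\gamma-2\beta)\,e(S)+(\beta-\gamma)\deg(S).
\end{equation}

A representation of an interval graph can be computed in linear time \cite{BL}. Put $L=\lceil\log_2 2n\rceil\ge 2$. We identify each vertex $v$ with its interval $[l_v,r_v]$, and assume that the $2n$ endpoints are distinct integers in $\{0,\dots,2^L-1\}$. A \emph{point} is a half-integer between $-\frac12$ and $2^L-\frac12$. The intervals of a clique have a common point. A \emph{window} is a nonempty set $J$ of consecutive integers in $\{0,\dots,2^L-1\}$, and $V[J]$ is the set of intervals with both endpoints in $J$. A set $\Pi$ of points cuts $\{0,\dots,2^L-1\}$ into windows, called its \emph{blocks}. For blocks $I$ and $J$, the set $\{v: l_v\in I,\ r_v\in J\}$ is a \emph{cell} of $\Pi$.

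We solve the following weighted problem. Given the intervals, an integer $0\le k\le n$, a sign $\eps\in\{+1,-1\}$ and rational vertex weights $w$,
\[
\text{maximize}\quad F(S)=\eps\,e(S)+w(S)\quad\text{subject to}\quad |S|=k .
\]
An instance is \emph{admissible} if $\eps=+1$, or if $\eps=-1$ and $w_u\ge w_v$ whenever the interval $u$ is contained in the interval $v$. For $\eps=+1$ the weights are arbitrary.

\section{Quasi-Polynomial Time Solvability}

We first describe the algorithm. We then prove a structural property of optimal solutions, and deduce from it that the algorithm is correct on admissible instances.

\subsection{Construction of the Algorithm}\label{sec:alg}

\begin{enumerate}
\item Let $\Pi$ be a set of points and $m$ a positive integer. For every cell $Z$ of $\Pi$, every $j\in\{0,\dots,L-1\}$, every $p$ among the first $m$ primes and every residue $a$ modulo $p$, form the two \emph{test sets}
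\[
\{v\in Z:\lfloor l_v/2^j\rfloor\equiv a \pmod p\},\qquad
\{v\in Z:\lfloor r_v/2^j\rfloor\equiv a \pmod p\}.
\]
There are $O((|\Pi|+1)^2Lm^3)$ of them. The \emph{$(\Pi,m)$-profile} of a vertex set lists the number of its members in each test set. Every cell is a disjoint union of test sets. If $\Pi\subseteq\Pi'$ and $m\le m'$, every test set of $(\Pi,m)$ is a disjoint union of test sets of $(\Pi',m')$.

\item Put $\eta_0=1/(50L^2)$, and let $m_0=L^{O(1)}$ be the value of $m$ that Lemma~\ref{lem:structure} below gives for $\eta_0$. It depends only on $L$. Let $q$ be a common denominator of the weights, and let $T$ be the least integer with $4^{T-1}\ge5q(n^2+n\max_v|w_v|)$.

\item The procedure $\textsc{Solve}(J,f,\Pi,\pi)$ receives a window $J$ whose size is a power of two, weights $f$ on $V[J]$, a set of points $\Pi$ and a $(\Pi,m_0)$-profile $\pi$. It either fails or returns a subset of $V[J]$ with profile $\pi$, trying to make $F_f(S)=\eps\,e(S)+f(S)$ large.

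If $|J|=1$, it returns the empty set when $\pi$ is zero and fails otherwise. If $|J|>1$, let $J_1,J_2$ be the halves of $J$, and let $K$ be the clique of intervals of $V[J]$ that contain the midpoint of $J$. For every $\Pi'\supseteq\Pi$ with $|\Pi'|\le|\Pi|+m_0$ and every triple $\pi_0,\pi_1,\pi_2$ of $(\Pi',m_0)$-profiles, it does the following, abandoning the attempt if some step fails.
\begin{enumerate}
\item Let $y_0$ be any subset of $K$ with profile $\pi_0$.
\item For $i=1,\dots,T$:
\begin{itemize}
\item let $z_i$ be the union of the two sets $\textsc{Solve}(J_a,\,f+\eps Ay_{i-1},\,\Pi',\,\pi_a)$, $a=1,2$;
\item let $y_i$ maximize $(f+\eps Az_i)\cdot y$ over the subsets $y$ of $K$ with profile $\pi_0$.
\end{itemize}
\item If $y_T\cup z_T$ has $(\Pi,m_0)$-profile $\pi$, record it as a candidate.
\end{enumerate}
It returns a candidate with the largest value of $F_f$, and fails if there is none.

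\item The algorithm calls $\textsc{Solve}(\{0,\dots,2^L-1\},w,\emptyset,\pi)$ for every profile $\pi$, and outputs the best returned set of size $k$.
\end{enumerate}

The sets $y_i$ are found by processing the vertices of $K$ one at a time and keeping a best subset for each profile.

\subsection{Properties of an Optimal Solution}

Fix an admissible instance. Among its optimal solutions, fix one, $x$, whose intervals have the least total length. The vertices of $x$ are \emph{chosen} and the others are \emph{unchosen}.

A \emph{move} is a vector $d$ such that $x+d$ is a 0/1 vector. It is a move \emph{on} $X$ if its support lies in $X$, and $|d|$ is the size of its support. We write $d=d^++d^-$, where $d^+$ keeps the entries $+1$ and $d^-$ keeps the entries $-1$. The \emph{cost} of $d$ is $\Delta(d)=F(x)-F(x+d)$. Moves with disjoint supports satisfy
\begin{equation}\label{eq:add}
\Delta(d+d')=\Delta(d)+\Delta(d')-\eps\ip{d}{d'} .
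\end{equation}
In particular,
\begin{equation}\label{eq:sub}
\Delta(d^+)+\Delta(d^-)\le\Delta(d)\qquad\text{if }\eps=+1.
\end{equation}

A move is \emph{balanced} if its entries sum to zero. Since $x$ is optimal, every balanced move has nonnegative cost. A move is \emph{$\Pi$-balanced} if it sums to zero on every cell of $\Pi$, and \emph{$(\Pi,m)$-balanced} if it sums to zero on every test set. Both properties survive restriction to a union of cells.

Disjoint vertex sets $X$ and $Y$ are \emph{$(\eta,m)$-weakly coupled} if there is a set $\Pi$ of at most $m$ points such that
\begin{equation}\label{eq:weak}
|\ip{g}{d}|\le\eta\,\bigl(\Delta(g)+\Delta(d)\bigr)
\end{equation}
for all $(\Pi,m)$-balanced moves $g$ on $X$ and $d$ on $Y$. Enlarging $\Pi$ or $m$ preserves \eqref{eq:weak}. When a lemma says that two sets are \emph{weakly coupled}, it means that for every $0<\eta\le\frac12$ they are $(\eta,m)$-weakly coupled with $m=\lceil(L/\eta)^c\rceil$, where $c$ is an absolute constant. All these notions are invariant under reflection of the line.

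Our goal is to show that a clique is weakly coupled to the intervals on its two sides. We begin with five tools. The first says that cost is linear on a clique.

\begin{lemma}\label{lem:slack}
For every clique $K$ there are numbers $s_u\ge0$, $u\in K$, called slacks, such that the cost of any balanced move on $K$ is the sum of the slacks over its support.
\end{lemma}

\begin{proof}
A balanced move $g$ on $K$ has $\ip gg=-|g|$, so $\Delta(g)=-(\eps Ax+w)\cdot g+\eps|g|/2$. On the support, $g_u=1-2x_u$. Hence $\Delta(g)$ is the sum over the support of numbers $s'_u$ that do not depend on $g$. We may assume that $K$ has both chosen and unchosen vertices, since otherwise $g=0$. Optimality gives $s'_u+s'_v\ge0$ for chosen $u$ and unchosen $v$. Subtract the least value of $s'_u$ over chosen $u$ from all chosen vertices, and add it to all unchosen ones.
\end{proof}

The purpose of the test sets is to make partial sums small.

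\begin{lemma}\label{lem:disc}
If $d$ is $(\Pi,m)$-balanced, then $\bigl|\sum_{v:\,r_v>t}d_v\bigr|\le L^2|d|/m$ for every real $t$.
\end{lemma}

\begin{proof}
Fix $j<L$, and let $c_i$ be the sum of $d_v$ over the vertices with $\lfloor r_v/2^j\rfloor=i$. For each of the first $m$ primes $p$, the number $-c_i$ is the sum of the $c_{i'}$ with $i'\ne i$ and $i'\equiv i\pmod p$. A nonzero difference $i'-i$ has at most $L$ prime divisors. Summing over the primes gives $m|c_i|\le L|d|$. A proper suffix of $\{0,\dots,2^L-1\}$ is a disjoint union of at most $L$ ranges of the form $\{r:\lfloor r/2^j\rfloor=i\}$ with $j<L$, and the sum over the whole range is zero.
\end{proof}

This yields a criterion for weak coupling in which the constant $C$ is allowed to be large. For a window $J$, let $K_J$ be the set of intervals of $K$ whose \emph{left} endpoint lies in $J$. Let $d_J$ be the restriction of $d$ to the intervals whose \emph{right} endpoint lies in $J$.

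\begin{lemma}\label{lem:crit}
Let $K$ be a clique with common point $t$, and let $U$ be a set of intervals, disjoint from $K$, that all start to the left of $t$. Let $\Pi$ have fewer than $r$ points, and let $C\ge1$. Suppose that
\begin{equation}\label{eq:crit}
|g|\,|d_J|\le C\bigl(\Delta(g)+\Delta(d)\bigr)
\end{equation}
for every block $J$, every balanced move $g$ on $K_J$ and every $\Pi$-balanced move $d$ on $U$. Then, for $0<\eta\le1$, the sets $K$ and $U$ are $(\eta,m)$-weakly coupled with $m=\lceil rCL^2/\eta\rceil$.
\end{lemma}

\begin{proof}
Vertices $u\in K$ and $v\in U$ are adjacent exactly when $l_u<r_v$. Let $g$ on $K$ and $d$ on $U$ be $(\Pi,m)$-balanced, and let $g^J$ be the restriction of $g$ to $K_J$. For distinct blocks $J,J'$, the supports of $g^J$ and $d_{J'}$ are joined completely or not at all. Both moves are balanced, so $\ip{g^J}{d_{J'}}=0$. By Lemma~\ref{lem:disc} applied to $d_J$, and by \eqref{eq:crit},
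\[
|\ip{g^J}{d_J}|\le\frac{L^2}{m}\,|g^J|\,|d_J|\le\frac\eta r\bigl(\Delta(g^J)+\Delta(d)\bigr).
\]
Sum over the at most $r$ blocks, and use $\sum_J\Delta(g^J)=\Delta(g)$ from Lemma~\ref{lem:slack}.
\end{proof}

Weak coupling can be checked piece by piece.

\begin{lemma}\label{lem:union}
Let $U$ be partitioned into $U_1,\dots,U_r$, each the intersection of $U$ with a union of cells of $\Pi_0$. Suppose that any two of $K,U_1,\dots,U_r$ are $(\eta,m)$-weakly coupled, where $r\eta\le\frac12$. Then $K$ and $U$ are $(2r\eta,\,|\Pi_0|+(r+1)^2m)$-weakly coupled.
\end{lemma}

\begin{proof}
Take the union of $\Pi_0$ and the point sets of all the pairs. Let $g$ on $K$ and $d$ on $U$ be balanced on the resulting test sets. So are the restrictions $d_i$ of $d$ to the $U_i$. By \eqref{eq:add} and \eqref{eq:weak},
\[
\Delta(d)\ge(1-(r-1)\eta)\sum_i\Delta(d_i)\ge\tfrac12\sum_i\Delta(d_i).
\]
Therefore $|\ip gd|\le r\eta\Delta(g)+\eta\sum_i\Delta(d_i)\le r\eta\Delta(g)+2\eta\Delta(d)$.
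\end{proof}

Thus, if $r$ and $|\Pi_0|$ are $L^{O(1)}$ and all the pairs are weakly coupled, then so are $K$ and $U$. We will mostly use the following partition, which we call \emph{splitting $U$ along $\Pi_0$}. For each $p\in\Pi_0$ there is a \emph{clique part}, formed by the intervals of $U$ in which $p$ is the leftmost point of $\Pi_0$. For each block $J$ there is an \emph{inner part} $U\cap V[J]$. No edge joins two inner parts, so they are trivially weakly coupled.

The last tool finds the points.

\begin{lemma}\label{lem:pierce}
Suppose that some windows are marked, that no window of size one is marked, and that at most $r$ marked windows can be pairwise disjoint. Then some set of at most $2r$ points has no marked block.
\end{lemma}

\begin{proof}
Working from left to right, always take the longest unmarked window as the next block. Each block except the last becomes marked when extended by one integer. The first, third, fifth, \dots\ of these extensions are pairwise disjoint.
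\end{proof}

We now come to the exchange arguments. To keep the size of the solution exactly $k$, we use the following consequence of the pigeonhole principle and of $2^L>n+1$.
\begin{quote}
$(*)$ Among any $L$ positive integers with sum at most $n$, there are two disjoint nonempty subfamilies with equal sums.
\end{quote}

\begin{lemma}\label{lem:bad}
Let $K$ be a clique with common point $t$, and let $U$ be disjoint from $K$. Assume one of the following.
\begin{enumerate}[label=(\alph*),nosep]
\item $U$ is a clique with a common point $t'\le t$. In this case put $U_J=\{v\in U:r_v\in J\}$.
\item $\eps=+1$ and all intervals of $U$ lie to the left of $t$. In this case put $U_J=U\cap V[J]$.
\end{enumerate}
Call a window $J$ bad if there are balanced moves $g$ on $K_J$ and $d$ on $U_J$ with
$|g|\,|d|>50L(\Delta(g)+\Delta(d))$. Then some set of at most $4L^3$ points has no bad block.
\end{lemma}

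\begin{proof}
A window of size one is not bad. By Lemma~\ref{lem:pierce}, it suffices to rule out more than $2L^3$ pairwise disjoint bad windows. Suppose they exist. Each window $J_i$ comes with moves $g_i,d_i$, where $|g_i|=2a_i$ and $|d_i|=2b_i$ for positive integers $a_i,b_i$. The pair $(\lfloor\log_2a_i\rfloor,\lfloor\log_2b_i\rfloor)$ takes at most $L^2$ values. So we can select windows $J_1,\dots,J_{2L+1}$, in left-to-right order, and integers $a,b$ with $a\le a_i<2a$ and $b\le b_i<2b$. For each of these windows,
\[
\Delta(g_i)+\Delta(d_i)<\delta:=\frac{16ab}{50L}.
\]

By $(*)$ there are disjoint nonempty sets $I,I'$ of \emph{even} indices with $\sum_Ib_i=\sum_{I'}b_i$. The moves
\[
d=\sum_{i\in I}d_i^++\sum_{i\in I'}d_i^-,\qquad d'=\sum_{i\in I}d_i^-+\sum_{i\in I'}d_i^+
\]
are balanced, and $\Delta(d)+\Delta(d')\le\sum_{I\cup I'}\Delta(d_i)$. In case (a) this follows from Lemma~\ref{lem:slack}. In case (b) it follows from \eqref{eq:add} and \eqref{eq:sub}, since no edge joins the sets $U_{J_i}$ to one another. Both costs are nonnegative, so each is less than $L\delta$.

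Fix $j\in I$. Let $g$ be the balanced move that adds $a$ vertices from the support of $g_{j-1}^+$ and removes $a$ vertices from the support of $g_{j+1}^-$. By Lemma~\ref{lem:slack}, $\Delta(g)<2\delta$. Among the sets $U_{J_i}$ with $i$ even, an added vertex is joined to those with $i\ge j$, a removed vertex is joined to those with $i\ge j+2$, and neither has any other neighbours there. Hence $\ip gd=ab_j$ and $\ip g{d'}=-ab_j$. By \eqref{eq:add}, one of the balanced moves $g+d$ and $g+d'$ has cost less than $(L+2)\delta-ab<0$. This contradicts the optimality of $x$.
\end{proof}

Case (a) settles the interaction of two cliques, for either sign $\eps$.

\begin{lemma}\label{lem:cliques}
Any two disjoint cliques are weakly coupled.
\end{lemma}

\begin{proof}
Name them $K$ and $U$ so that case (a) of Lemma~\ref{lem:bad} applies, and take the points it provides. If $d$ is a move on $U$ that is balanced on their cells, then each $d_J$ is balanced, and $\Delta(d_J)\le\Delta(d)$ by Lemma~\ref{lem:slack}. So \eqref{eq:crit} holds with $C=50L$, and Lemma~\ref{lem:crit} applies.
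\end{proof}

The next three lemmas treat $\eps=+1$. Call a vertex set $W$ \emph{steady} if $\Delta(d^+)+\Delta(d^-)\ge0$ for every balanced move $d$ on $W$. Subsets of steady sets are steady. We first show that a few points account for all failures of steadiness.

\begin{lemma}\label{lem:steady}
If $\eps=+1$, there is a set of at most $2L$ points such that $V[J]$ is steady for every block $J$.
\end{lemma}

\begin{proof}
Mark $J$ if $V[J]$ is not steady. Suppose that $L$ marked windows are pairwise disjoint, and let $d_1,\dots,d_L$ be the violating moves. Apply $(*)$ to the numbers $|d_i|/2$, and form $d$ and $d'$ as in the proof of Lemma~\ref{lem:bad}. These moves are balanced, yet
\[
\Delta(d)+\Delta(d')=\sum_{i\in I\cup I'}\bigl(\Delta(d_i^+)+\Delta(d_i^-)\bigr)<0,
\]
a contradiction. Now use Lemma~\ref{lem:pierce}.
\end{proof}

Inside a steady set, weak coupling can be proved directly.

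\begin{lemma}\label{lem:inside}
Let $\eps=+1$. Let $K$ be a clique with common point $t$, and let $U$ lie entirely on one side of $t$. If $K\cup U$ is steady, then $K$ and $U$ are weakly coupled.
\end{lemma}

\begin{proof}
Assume that $U$ lies to the left. Let $g$ on $K$ and $d$ on $U$ be balanced. Steadiness gives $\Delta(g^++d^+)+\Delta(g^-+d^-)\ge0$. Expanding by \eqref{eq:add} and using \eqref{eq:sub}, we obtain
\begin{equation}\label{eq:same}
\ip{g^+}{d^+}+\ip{g^-}{d^-}\le\Delta(g)+\Delta(d).
\end{equation}
Each term on the left counts the edges between two supports.

For each $M\in\{1,2,4,\dots,2^L\}$ make two lists, one of the chosen and one of the unchosen vertices of $K$ with slack at most $M/16$. Order them by left endpoint. For each list, put into $\Pi$ the point just before the first left endpoint, and the points just after the left endpoints in positions $1,2,4,8,\dots$. Then $|\Pi|=O(L^2)$. Moreover, if a block of size at least two contains $c$ left endpoints from a list, then at least $c$ left endpoints from that list precede the block.

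We verify \eqref{eq:crit} with $C=64$. Let $g$ be a balanced move on $K_J$ with $|g|=2a>0$, so that $|J|\ge2$. Let $d$ be a balanced move on $U$ with $|d_J|=b>0$. Take the power of two $M$ with $b\le M<2b$. If at least $a/2$ vertices in the support of $g$ have slack above $M/16$, then $\Delta(g)\ge ab/32$, and \eqref{eq:crit} holds.

Otherwise each of the two lists for $M$ has at least $c=\lceil a/2\rceil$ members starting in $J$, and hence at least $c$ members starting before $J$. Taking $c$ of the latter from each list gives a balanced move $g'$ with $\Delta(g')\le 2cM/16\le cb/4$. Its support is completely joined to that of $d_J$. So \eqref{eq:same}, applied to $g'$ and $d$, gives $cb\le cb/4+\Delta(d)$. Thus $\Delta(d)\ge3ab/8$, and \eqref{eq:crit} holds again. Lemma~\ref{lem:crit} completes the proof.
\end{proof}

We now remove the assumption on the clique.

\begin{lemma}\label{lem:outside}
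Let $\eps=+1$. Let $K$ be a clique with common point $t$, and let $U$ be a steady set lying entirely on one side of $t$. Then $K$ and $U$ are weakly coupled.
\end{lemma}

\begin{proof}
Assume that $U$ lies to the left. Let $\Pi_0$ be the set of points given by case (b) of Lemma~\ref{lem:bad}, and split $U$ along $\Pi_0$ into $O(L^3)$ parts. By Lemma~\ref{lem:union}, it suffices to check all pairs among $K$ and these parts.

Two cliques are weakly coupled by Lemma~\ref{lem:cliques}. A clique part and an inner part are weakly coupled by Lemma~\ref{lem:inside}, since both lie in the steady set $U$. It remains to consider $K$ and an inner part $U\cap V[J]$. A move $d$ on this part has $d_J=d$, and $d_{J'}=0$ for all other blocks $J'$. Since $J$ is not bad, \eqref{eq:crit} holds for $\Pi_0$ with $C=50L$, and Lemma~\ref{lem:crit} applies.
\end{proof}

For $\eps=-1$, inequality \eqref{eq:sub} is reversed. Here the condition on the weights lets us reduce to a chain of cliques instead.

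\begin{lemma}\label{lem:anti}
Let $\eps=-1$. Let $K$ be a clique with common point $t$, and let $U$ lie entirely on one side of $t$. Then $K$ and $U$ are weakly coupled.
\end{lemma}

\begin{proof}
Every interval $u$ contained in a chosen interval $v$ is chosen. Otherwise, replacing $v$ by $u$ would not increase the number of edges, would not decrease the weight, and would decrease the total length.

Assume that $U$ lies to the right. Put $s=2L+2$ and $p_0=t$, and define $p_1,\dots,p_s$ as follows. If some unchosen interval lies to the right of $p_i$, take the one, $u$, that ends first, and put $p_{i+1}=r_u-\frac12$. Otherwise put $p_{i+1}=2^L-\frac12$. Every interval lying between $p_i$ and $p_{i+1}$ is chosen. Every interval containing both points contains $u$, and so is unchosen. A move that is balanced on the cells of $\{p_0,\dots,p_s\}$ therefore vanishes on intervals of these two kinds.

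The remaining intervals of $K$ form a clique $X_0$ and end before $p_1$. The remaining intervals of $U$ form cliques $X_1,\dots,X_s$ and a set $Y$. Here $X_i$ consists of those that contain $p_i$ and no other $p_j$, and $Y$ consists of those to the right of $p_s$. In the sequence $X_0,\dots,X_s,Y$, edges join only consecutive sets.

Apply Lemma~\ref{lem:cliques} with $\eta'=\eta/3$ to each pair $X_i,X_{i+1}$. Let $\Pi$ consist of all the resulting points and $p_0,\dots,p_s$, and let $m=(L/\eta)^{O(1)}$ be large enough for all the pairs and at least $|\Pi|$. Let $g_0$ on $K$ and $d$ on $U$ be $(\Pi,m)$-balanced. For $i\ge1$ let $g_i$ be the restriction of $d$ to $X_i$. Then
\[
c_i:=|\ip{g_i}{g_{i+1}}|\le\eta'\bigl(\Delta(g_i)+\Delta(g_{i+1})\bigr)\qquad(0\le i<s).
\]
Put $D_j=\Delta(g_1)+\dots+\Delta(g_j)$. For $1\le j<s$, the move $d-g_1-\dots-g_j$ is balanced and has nonnegative cost, so \eqref{eq:add} gives $D_j\le\Delta(d)+c_1+\dots+c_j$. The sum $c_1+\dots+c_j$ is at most $2\eta'D_{j+1}\le D_{j+1}/2$, and also at most $n^2$. Working down from $D_{s-1}\le\Delta(d)+n^2$, we get
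\[
\Delta(g_1)=D_1\le2\Delta(d)+n^2/2^{s-2}\le2\Delta(d)+1 .
\]
Hence $|\ip{g_0}{d}|=c_0\le\eta'(\Delta(g_0)+2\Delta(d)+1)$. If the integer $c_0$ is not zero, then $\eta'\le c_0/3$, and so $c_0\le3\eta'(\Delta(g_0)+\Delta(d))$.
\end{proof}

The two cases together give the property on which the algorithm relies.

\begin{lemma}\label{lem:structure}
Let $K$ be a clique with common point $t$, and let $U$ be a set of intervals not containing $t$. Then $K$ and $U$ are weakly coupled.
\end{lemma}

\begin{proof}
If $\eps=-1$, divide $U$ into the intervals to the left and to the right of $t$, and use Lemmas~\ref{lem:anti} and~\ref{lem:union}. If $\eps=+1$, split $U$ along the points of Lemma~\ref{lem:steady} together with $t$. There are $O(L)$ parts. Each inner part is steady and lies on one side of each of these points. Among $K$ and the parts, two cliques are weakly coupled by Lemma~\ref{lem:cliques}, and a clique and an inner part by Lemma~\ref{lem:outside}. Lemma~\ref{lem:union} finishes the proof.
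\end{proof}

\subsection{Correctness of the Algorithm}

In this subsection $\eta=\eta_0$ and $m=m_0$. A recursive call may receive wrong weights, because the cliques above it have not yet converged. We bound the error of its answer by the error of its input. All costs refer to the original instance and to the fixed optimum $x$.

Consider a call $\textsc{Solve}(J,f,\Pi,\pi)$ at depth $h$, so that $|J|=2^{L-h}$. The \emph{true weight} $f^*_v$ of $v\in V[J]$ is $w_v$ plus $\eps$ times the number of chosen neighbours of $v$ outside $V[J]$. Put $\xi=f-f^*$, and write $x_J=x\cap V[J]$. Every move $d$ on $V[J]$ satisfies
\begin{equation}\label{eq:noise}
F_f(x_J+d)-F_f(x_J)=\xi\cdot d-\Delta(d).
\end{equation}
For $\sigma\in\{+1,-1\}$ let
\[
R_\sigma=\max_d\ \bigl(\sigma\,\xi\cdot d-h\eta\,\Delta(d)\bigr),
\]
where $d$ ranges over the $(\Pi,m)$-balanced moves on $V[J]$. Taking $d=0$ shows that $R_\sigma\ge0$. We call $R=R_{+1}+R_{-1}$ the \emph{noise} of the call.

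\begin{lemma}\label{lem:correct}
If $\pi$ is the profile of $x_J$, then the call returns a set $x_J+d^*$ with $\Delta(d^*)\le15(L-h)R$.
\end{lemma}

\begin{proof}
We use downward induction on $h$. For $h=L$ the set $V[J]$ is empty. Let $h<L$, and put $C=15(L-h-1)$, so that $\eta C\le\frac12$. Let $U=V[J_1]\cup V[J_2]$. Consider the attempt in which $\Pi'$ is the union of $\Pi$ and the points given by Lemma~\ref{lem:structure} for $K$ and $U$, and $\pi_0,\pi_1,\pi_2$ are the profiles of $x$ on $K$, $V[J_1]$ and $V[J_2]$. By induction no step fails, and the attempt records a candidate. Write $y_i=(x\cap K)+g_i$ and $z_i=(x\cap U)+d_i$. The moves $g_i$ and $d_i$ are $(\Pi',m)$-balanced.

In round $i$, the weights passed to the two recursive calls differ from their true weights by $\xi+\eps Ag_{i-1}$. Let $d$ be a sum of $(\Pi',m)$-balanced moves on $V[J_1]$ and on $V[J_2]$. Its cost is the sum of their costs, and \eqref{eq:weak} gives
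\[
\sigma(\xi+\eps Ag_{i-1})\cdot d-(h+1)\eta\Delta(d)\le R_\sigma+\eta\Delta(g_{i-1}).
\]
So the noises of the two calls add up to at most $R+2\eta\Delta(g_{i-1})$. By induction,
\begin{equation}\label{eq:dstep}
\Delta(d_i)\le C\bigl(R+2\eta\Delta(g_{i-1})\bigr).
\end{equation}

All subsets of $K$ with profile $\pi_0$ have the same number of edges. The choice of $y_i$ therefore gives $F_f(x_J+d_i+g_i)\ge F_f(x_J+d_i)$. By \eqref{eq:noise}, \eqref{eq:add} and \eqref{eq:weak},
\[
\Delta(g_i)\le\xi\cdot g_i+\eps\ip{g_i}{d_i}\le R+(h+1)\eta\Delta(g_i)+\eta\Delta(d_i).
\]
Since $(h+1)\eta\le\frac12$, this and \eqref{eq:dstep} yield
\[
\Delta(g_i)\le2R+2\eta\Delta(d_i)\le3R+\tfrac14\Delta(g_{i-1}).
\]
Now $\Delta(g_0)\le n^2+n\max_v|w_v|$. By the choice of $T$, we have $\Delta(g_i)\le4R+1/(5q)$ for $i\in\{T-1,T\}$. A positive cost is at least $1/q$, so in fact $\Delta(g_i)\le5R$ for these $i$. Then \eqref{eq:dstep} gives $\Delta(d_T)\le(C+5)R$. The candidate is $x_J+d$ with $d=g_T+d_T$, and \eqref{eq:add} and \eqref{eq:weak} give
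\[
\Delta(d)\le(1+\eta)(C+10)R .
\]

The returned set $x_J+d^*$ is at least as good as this candidate under $F_f$. Both $d$ and $d^*$ are $(\Pi,m)$-balanced, so by \eqref{eq:noise},
\[
\Delta(d^*)\le\Delta(d)+\xi\cdot d^*-\xi\cdot d\le(1+h\eta)\Delta(d)+h\eta\Delta(d^*)+R .
\]
Put $u=L\eta=1/(50L)$. Since $C+11\le15L$, we conclude that
\[
\Delta(d^*)\le\frac{(1+u)^2}{1-u}(C+11)R\le(1+4u)(C+11)R\le(C+15)R .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:alg}
An admissible instance of encoding length $N$ can be solved exactly, by a deterministic algorithm, in time $N^{(\log N)^{O(1)}}$.
\end{theorem}

\begin{proof}
At depth zero $\xi=0$, so $R=0$. By Lemma~\ref{lem:correct}, the call with the profile of $x$ returns a set of size $k$ and value at least $F(x)$. Hence the output is optimal.

Every call has $|\Pi|\le Lm_0$, so there are $L^{O(1)}$ test sets and $2^{L^{O(1)}}$ profiles. There are also $2^{L^{O(1)}}$ choices of $\Pi'$. Apart from recursion, a call takes time $2^{L^{O(1)}}N^{O(1)}$, and it makes $2^{L^{O(1)}}T$ recursive calls. The depth is $L=O(\log N)$, and $T=O(N)$.
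\end{proof}

\textsc{Sparsest Cut} and \textsc{Edge Expansion} ask for a nonempty proper subset $S$ minimizing, respectively, $\cut(S)/(|S|(n-|S|))$ and $\cut(S)/\min(|S|,n-|S|)$.

\begin{theorem}\label{thm:bis}
\textsc{Minimum Bisection}, \textsc{Sparsest Cut} and \textsc{Edge Expansion} are solvable exactly on interval graphs in time $n^{(\log n)^{O(1)}}$.
\end{theorem}

\begin{proof}
For $\eps=+1$ and $w_v=-\deg(v)/2$ we have $F(S)=-\cut(S)/2$. So Theorem~\ref{thm:alg} finds, for each $k$, a smallest cut with $|S|=k$.
\end{proof}

\section{NP-Completeness}

We now show that the remaining problems are hard. We first reduce \textsc{Independent Set} \cite{Karp} to the minimization of $e(S)+w(S)$, with integer weights and no size constraint. We then replace the weights by gadgets.

\subsection{Construction of the Reduction Graphs}

Both steps use the gadget of \cite{ABMR}, with adjustable sizes. In local coordinates it consists of a set $X$ of copies of $[0,4]$, a set $X'$ of copies of $[3,7]$, a set $P$ of disjoint intervals inside $[1,2]$, and a set $P'$ of disjoint intervals inside $[5,6]$. Thus $X\cup X'$ is a clique, $P$ is joined to $X$, and $P'$ is joined to $X'$. A gadget is in \emph{state 1} if its part in $S$ is $X\cup P'$, and in \emph{state 0} if that part is $X'\cup P$.

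\paragraph{The weighted graph.} Let $H$ be a graph with vertices $1,\dots,n_H$ and $m_H$ edges. Put $\nu=n_H+m_H$, $a=10\nu^2$ and $b=3a+1$.
\begin{enumerate}
\item Place $n_H$ disjoint gadgets from left to right, each with $|X|=|X'|=a$ and $|P|=|P'|=b$. Give each of their vertices weight equal to minus half its degree within the gadget. This is $-a/2$ or $-5a/2$, an integer.
\item Add $\delta_i-1$ to the weight of every vertex of $X$ in gadget $i$, where $\delta_i$ is the number of neighbours $j>i$ of $i$ in $H$.
\item For each edge $ij$ of $H$ with $i<j$, add a \emph{link} running from position $6.5$ of gadget $i$ to position $0.5$ of gadget $j$. Its weight is $-a-(a+b)(j-i-1)$.
\end{enumerate}

\paragraph{The unweighted graph.} Suppose that $\beta>\max(\alpha,\gamma)$ and $\alpha\ne\gamma$. Let $\lambda\ne\mu$ be the coprime positive integers with $\lambda/\mu=(\beta-\alpha)/(\beta-\gamma)$, and put $\Lambda=\lambda+\mu$. Let $G$ be an $n$-vertex interval graph with distinct endpoints and with polynomially bounded integer weights $w$. We construct $G'$ as follows.
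\begin{enumerate}
\item Put $z_v=\mu\deg(v)+\Lambda w_v$ and $M=c_0n+\max_v|z_v|$, where $c_0$ is a large integer depending only on $\lambda$ and $\mu$.
\item For an integer $z$ with $|z|\le M$, a \emph{gadget of charge $z$} has $|X|=\mu M$, $|X'|=\lambda M$ and $\lambda|P'|-\mu|P|=z$. We require $|P|$ and $|P'|$ to exceed $2\Lambda^2M$ and to be $O(M)$, with a constant depending only on $\lambda$ and $\mu$. Such sizes exist because $\lambda$ and $\mu$ are coprime.
\item For each $v$, insert a tiny gadget of charge $-z_v$ just before $l_v$, and one of charge $z_v$ just after $l_v$. Then $v$ covers the second and misses the first. Every other interval of $G$ covers both or misses both.
\end{enumerate}

\subsection{Properties of the Reduction Graphs}

In the weighted graph, the states of the gadgets encode a vertex set of $H$.

\begin{lemma}\label{lem:weighted}
Minimizing $e(S)+w(S)$ over all vertex sets of an interval graph is NP-hard, even for polynomially bounded integer weights.
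\end{lemma}

\begin{proof}
The edges of a gadget and the weights of step 1 together contribute minus half the number of cut edges in the gadget. The links and step 2 add a term of absolute value at most $\nu$ for each gadget vertex in $S$.

Take a minimizer. The vertices of a set $P$ are nonadjacent and have equal weights and equal neighbourhoods, so we may assume that they all lie on one side. The same holds for each $P'$. If a vertex of $X$ were on the side of $P$, moving it would lower the objective by at least $(b-2a+1)/2-\nu>0$. So $X$ is opposite to $P$, and likewise $X'$ is opposite to $P'$. If $X$ and $X'$ were on the same side, switching all of $X\cup P$ would lower the objective by at least $a^2/2-\nu(a+b)>0$. Hence each gadget $i$ is in a state $\sigma_i\in\{0,1\}$.

For any such choice of states, gadget $i$ has $a+b$ vertices in $S$ and contributes $-(a^2+2ab)/2+a(\delta_i-1)\sigma_i$. The link of an edge $ij$ has $a(1-\sigma_i)+(a+b)(j-i-1)+a\sigma_j$ neighbours in $S$ among the gadgets. Ignoring edges between links, putting it into $S$ costs $a(\sigma_j-\sigma_i)$, so its best contribution is $a\sigma_i\sigma_j-a\sigma_i$. With $E_0=-n_H(a^2+2ab)/2$, the total is
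\[
E_0+a\Bigl(\sum_{ij\in E(H)}\sigma_i\sigma_j-\sum_i\sigma_i\Bigr).
\]
The least value of the bracket is minus the independence number of $H$. Edges between links add between $0$ and $m_H^2<a$. So $H$ has an independent set of size $\kappa$ if and only if the minimum is at most $E_0-a\kappa+m_H^2$.
\end{proof}

In the unweighted graph, each gadget is forced into one state and acts as a weight.

\begin{lemma}\label{lem:unweighted}
The maximum of $\Phi$ over all vertex sets of $G'$ equals $c_1-c_2\min_S(e(S)+w(S))$, where the minimum is taken in $G$, and $c_1$ and $c_2>0$ are computable in polynomial time.
\end{lemma}

\begin{proof}
Give each vertex $v$ of $G'$ the \emph{spin} $s_v=\lambda$ if it is in $S$, and $s_v=-\mu$ otherwise. An edge $uv$ contributes $\beta-\frac{\beta-\alpha}{\lambda\Lambda}(s_us_v+\lambda\mu)$ to $\Phi$. So maximizing $\Phi$ amounts to minimizing the \emph{energy} $\sum_{uv}s_us_v$, summed over the edges of $G'$.

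Take a minimizer in which, as before, each $P$ and each $P'$ lies on one side. For a vertex of $X$, the spins of $P$ sum to more than $2\Lambda^2M$ in absolute value. The spins of its other neighbours sum to at most $\Lambda(\Lambda M+n)\le2\Lambda^2M$ in absolute value. So $X$ is opposite to $P$, and likewise $X'$ is opposite to $P'$.

This leaves four configurations of a gadget, in which the edges at $P$ and $P'$ inside the gadget have the same energy. The edges leaving the gadget contribute $O(nM)$ in absolute value. The clique $X\cup X'$ contributes $\frac12\Sigma^2-O(M)$, where $\Sigma$ is the sum of its spins. In state 1 we have $\Sigma=0$. In the other three configurations $\Sigma$ is a nonzero multiple of $M$, because $\lambda\ne\mu$. For $c_0$ large enough, every gadget is therefore in state 1.

In state 1 the spins of a gadget sum to its charge. Up to a computable constant, the energy is then $\sum_{uv\in E(G)}s_us_v+\sum_{v\in V(G)}z_vs_v$. Substituting $s_v=\Lambda-\mu$ for $v\in S$ and $s_v=-\mu$ for $v\notin S$ turns this into $\Lambda^2(e(S)+w(S))$ plus a computable constant.
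\end{proof}

\begin{theorem}\label{thm:main}
Let $\alpha,\beta,\gamma$ be fixed rationals. On interval graphs, the decision version of \textsc{$(\alpha,\beta,\gamma)$-Partition} is NP-complete if $\beta>\max(\alpha,\gamma)$. In every other case the problem is solvable exactly in time $n^{(\log n)^{O(1)}}$.
\end{theorem}

\begin{proof}
Membership in NP is clear. Let $\beta>\max(\alpha,\gamma)$. If $\alpha\ne\gamma$, maximizing $\Phi$ without a size constraint is NP-hard by Lemmas~\ref{lem:weighted} and~\ref{lem:unweighted}. If $\alpha=\gamma$, it is \textsc{Max Cut}, which is NP-hard on interval graphs \cite{ABMR}. To impose the constraint, add $n$ isolated vertices to an $n$-vertex graph and put $k=n$.

Now let $\beta\le\max(\alpha,\gamma)$. Replacing $S$ by its complement if necessary, we may assume that $\beta\le\gamma$. Put $\theta=\alpha+\gamma-2\beta$. If $\theta=0$, then by \eqref{eq:phi} it suffices to sort the vertices by degree. Otherwise \eqref{eq:phi} shows that maximizing $\Phi$ is the weighted problem with $\eps$ the sign of $\theta$ and $w_v=(\beta-\gamma)\deg(v)/|\theta|$. If the interval $u$ is contained in $v$, then $\deg(u)\le\deg(v)$, and so $w_u\ge w_v$. The instance is admissible, and Theorem~\ref{thm:alg} applies.
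\end{proof}

\section{Concluding Remarks}

Unless NP has quasi-polynomial time algorithms, a fixed-cardinality partitioning problem is NP-hard on interval graphs exactly when it strictly prefers cut edges to both other kinds. If arbitrary vertex weights may be added to $\Phi$, Theorem~\ref{thm:alg} and Lemma~\ref{lem:weighted} give a second classification, in which the quasi-polynomial cases are those with $\alpha+\gamma\ge2\beta$. The condition on the weights in Theorem~\ref{thm:alg} is vacuous when no interval contains another. On proper interval graphs the theorem therefore covers every triple $(\alpha,\beta,\gamma)$.

Our running time is not polynomial, and the power of $\log n$ in its exponent is large. We have not tried to optimize it. Lemma~\ref{lem:correct} uses only a balanced recursion by clique separators and their weak coupling, so it may apply to other graph classes. It would be interesting to know whether \textsc{Minimum Bisection} has a quasi-polynomial algorithm on circular-arc graphs, and what happens on interval graphs when the vertices are divided into three or more parts.

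\end{document}
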